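\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bH}{\mathbb H}
\newcommand{\Hb}{\overline{\mathbb H^n}}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\ba}{\backslash}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\mB}{m^{\mathrm{BMS}}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
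\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[Counting in arbitrary linear orbits]{Counting in arbitrary linear orbits of discrete hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G<\SO(n,1)^\circ$ be a discrete group with finite Bowen-Margulis-Sullivan measure. Oh and Shah counted the points of norm less than $T$ in a linear orbit $w_0\G$, assuming that the stabilizer of $w_0$ is symmetric or horospherical and that $w_0$ has finite skinning size. We define the skinning size of an arbitrary vector and remove the assumption on the stabilizer. The asymptotic formula holds, for every norm, if and only if the skinning size is finite.

For $\G$ geometrically finite and a symmetric stabilizer, we also find the asymptotics when the skinning size is infinite, with a power saving for norms invariant under a maximal compact subgroup. We show that such formulas characterize geometric finiteness, and that the two assumptions of Oh and Shah cannot be dropped simultaneously.
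\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and overview}
Fix $n\ge2$ and a right linear action of $G=\SO(n,1)^\circ=\operatorname{Isom}^+(\bH^n)$ on a real vector space $V$ of finite dimension. Throughout, $\G<G$ is discrete, torsion-free and non-elementary. We write $\Lambda$ for its limit set, $\delta$ for its critical exponent, $\{\nu_x\}$ for a Patterson-Sullivan density, and $\mB$ for the associated Bowen-Margulis-Sullivan measure, normalized as in \cite{OS}. Given a norm $\|\cdot\|$ on $V$ and a vector $w_0$ not fixed by $G$, we study
\[
\cN(T)=\#\{w\in w_0\G:\|w\|<T\}.
\]
The orbit is called \emph{discrete} if $\cN(T)$ is always finite. We replace $V$ by the span of $w_0G$. Subscripts on groups denote stabilizers.

Fix $o\in\bH^n$ and a unit vector $X_0$ at $o$, whose geodesic has endpoints $X_0^\pm$. Put $K=G_o$ and $M=G_{X_0}$, and let $A=\{a_t\}$ be the unit speed group of translations along this geodesic. The largest eigenvalue of $a_1$ on $V$ is $e^\lambda$ for an integer $\lambda\ge1$.

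The following theorem extended the work of Duke-Rudnick-Sarnak \cite{DRS} and Eskin-McMullen \cite{EM} to infinite covolume.

\begin{theorem}[Oh-Shah {\cite[Theorems 1.2 and 7.8]{OS}}]\label{OS}
Let $|\mB|<\infty$, and let $w_0\G$ be infinite and discrete. Assume that
\begin{enumerate}
\item[(i)] $G_{w_0}$ is symmetric, or $G_{\R w_0}$ is parabolic;
\item[(ii)] the skinning size of $w_0$ is finite.
\end{enumerate}
If $\G$ is Zariski dense, or if the norm is $K$-invariant for a suitable choice of $o$, then $\cN(T)\sim cT^{\delta/\lambda}$ with an explicit $c>0$.
\end{theorem}

Mohammadi and Oh \cite{MO} obtained a power saving for Zariski dense geometrically finite groups under a spectral gap hypothesis (on which see \cite{KKS}). The mixing estimate behind their method is now known for all such groups, by Sarkar-Winter \cite{SW} and Li-Pan-Sarkar \cite{LPS}. Parkkonen and Paulin \cite{PP1} counted common perpendiculars between convex sets of finite skinning measure. Hypothesis (ii) is kept in these counting theorems. Without it, the case $n=2$ was treated by Oh-Shah \cite{OS2} for lattices and, with a power saving, by Kelmer-Kontorovich \cite{KK} for geometrically finite groups. In higher dimensions, the leading term for divergent geodesics in finite volume is due to Parkkonen-Paulin \cite{PP2}. As for (i), other stabilizers have been handled for arithmetic lattices through unipotent flows \cite{EMS}. We know of no earlier result for general stabilizers in infinite covolume.

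In this paper we remove (i) altogether, and we remove (ii) for all geometrically finite groups. Both results hold for every norm, with no Zariski density assumption.

\subsection{Statement of the main result}
Choose a $K$-invariant Euclidean norm $|\cdot|$ on $V$ for which $A$ acts by self-adjoint operators. Then $P=\lim_{t\to\infty}e^{-\lambda t}a_t$ is the orthogonal projection to the top eigenspace. For $w\in V$ define a continuous function on $\partial\bH^n$ by
\[
p_w(kX_0^+)=|wkP|\qquad(k\in K).
\]
Let $\Omega=\{\xi\in\partial\bH^n:p_{w_0}(\xi)>0\}$. The group $\G_{w_0}$ acts freely and properly discontinuously on $\Omega$, and preserves the measure
\[
d\sigma=p_{w_0}^{-\delta/\lambda}\,d\nu_o
\]
on $\Omega$; see \S\ref{shadows}. Let $\cD\subset\Omega$ be a Borel fundamental domain.

\begin{definition}
The \emph{skinning size} of $w_0$ is $\sk_\G(w_0)=\sigma(\cD)$.
\end{definition}

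Let $\nu^+$ be the right $M$-invariant lift of $\nu_o$ to $K$ under $k\mapsto kX_0^+$, and $\nu^-$ the left $M$-invariant lift under $k\mapsto k^{-1}X_0^-$.

\begin{theorem}\label{main}
Let $|\mB|<\infty$, and let $w_0$ be any vector for which $p_{w_0}$ does not vanish identically on $\Lambda$.
\begin{enumerate}
\item For every norm, $c=\lim_{T\to\infty}T^{-\delta/\lambda}\cN(T)$ exists in $(0,\infty]$. It is finite if and only if $\sk_\G(w_0)<\infty$.
\item If $\G$ is Zariski dense or the norm is $K$-invariant, then
\[
c=\frac1{\delta|\mB|}\int_{k_1X_0^+\in\cD}\int_K\|w_0k_1Pk_2\|^{-\delta/\lambda}\,d\nu^-(k_2)\,d\nu^+(k_1).
\]
In particular $c=|\nu_o|\sk_\G(w_0)/(\delta|\mB|)$ for the norm $|\cdot|$.
\item In the situation of (2), let $\G$ be geometrically finite and suppose that $\int_\Omega p_{w_0}^{-\delta/\lambda-\e}\,d\nu_o<\infty$ for some $\e>0$. Then $\cN(T)=cT^{\delta/\lambda}+O(T^{\delta/\lambda-\eta})$ for some $\eta>0$.
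\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
(1) The condition on $p_{w_0}$ is automatic for $\G$ Zariski dense. Indeed, by \eqref{cocycle} the vectors $w$ with $p_w|_\Lambda=0$ form a proper $\G$-invariant subspace. It is then $G$-invariant, so it does not contain $w_0$. The condition also holds in Theorem \ref{OS}; see \S\ref{tubular} and \S\ref{proofgf}.

(2) Under hypothesis (i), \eqref{cocycle} shows that on each component of $\Omega$ the measure $\sigma$ is a constant multiple of the skinning measure of \cite{OS}. So Theorem \ref{main} contains Theorem \ref{OS}.

(3) Discreteness is not assumed. Even when $|\mB|=\infty$, we prove that $\cN(T)\le C\sk_\G(w_0)T^{\delta/\lambda}$ for all $T>0$, with $C$ independent of $w_0$. If $|\mB|=\infty$ and $\sk_\G(w_0)<\infty$, then $\cN(T)=o(T^{\delta/\lambda})$.

(4) If $p_{w_0}$ has no zero on $\Lambda$, part (2) follows directly from known equidistribution results (compare the case $H=\{e\}$ of \cite{MO}). The point of the theorem is that zeros are allowed. For example, on forms of degree $d$ in $n+1$ variables we have $\lambda=d$, and $p_w$ is proportional to the absolute value of the form on a section of the light cone. If $d>\delta$, the integral in part (3) is finite for Lebesgue almost every form, by Fubini's theorem. If $n=2$ and $\G$ is convex cocompact, it is finite for every binary form of degree $2\lambda$ whose real roots have multiplicity less than $\lambda$, since balls of radius $\e$ have $\nu_o$-measure $O(\e^\delta)$.
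\end{remark}

\subsection{Geometrically finite groups and infinite skinning size}

\begin{definition}
We call $w_0$ \emph{tubular} if there is a proper totally geodesic subspace $S\subset\bH^n$, possibly a point, such that
\[
|w_0g|\asymp e^{\lambda d(go,S)}\qquad(g\in G).
\]
For a parabolic fixed point $\xi\in\partial S$ of $\G$, put $r_\xi=\rank\G_\xi-\rank(\G_\xi\cap\G_{w_0})$. Let $r$ be the largest $r_\xi$, or $0$ if there is no such $\xi$.
\end{definition}

Every vector with symmetric stabilizer is tubular (\S\ref{tubular}). For a discrete orbit, $r$ is the parabolic corank of \cite{OS}. It is shown there that, for $\G$ geometrically finite and $G_{w_0}$ symmetric, hypothesis (ii) is equivalent to $r<\delta$.

\begin{theorem}\label{gf}
Let $\G$ be geometrically finite, and let $w_0\G$ be infinite and discrete. Suppose that $w_0$ is tubular, or that $G_{\R w_0}$ is parabolic, in which case we put $r=0$. For every norm there is $c>0$ such that
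\[
\cN(T)\sim\begin{cases}
cT^{\delta/\lambda}&\text{if }r<\delta,\\
cT^{\delta/\lambda}\log T&\text{if }r=\delta,\\
cT^{r/\lambda}&\text{if }r>\delta.
\end{cases}
\]
Assume in addition one of the following:
\begin{enumerate}
\item[(a)] the norm is $K$-invariant;
\item[(b)] $\G$ is Zariski dense, and either $r<\delta$ or every parabolic element of $\G$ has a unipotent power.
\end{enumerate}
Then, with $a=\max(\delta,r)/\lambda$, there are $\eta>0$ and $c'\in\R$ such that
\[
\cN(T)=\begin{cases}
cT^a+O(T^{a-\eta})&\text{if }r\ne\delta,\\
cT^a\log T+c'T^a+O(T^{a-\eta})&\text{if }r=\delta.
\end{cases}
\]
\end{theorem}

The condition on parabolic elements holds if $n\le3$, or if $\G$ preserves a lattice in $\R^{n+1}$. Outside (a) and (b) we claim no rate. For symmetric stabilizers with $r<\delta$, the power saving is what one expects from \cite{MO} and \cite{LPS}; the main new range is $r\ge\delta$, $n\ge3$. In the standard representation $r\le1$ by \cite[Lemma 1.13]{OS}, and the theorem gives the orders $T\log T$ and $T$ announced in \cite[Remark 1.7]{OS}.

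\subsection{Sharpness and a characterization of geometric finiteness}
It is natural to hope that every discrete orbit obeys a law $\cN(T)\sim cT^a(\log T)^b$. This is false, and neither hypothesis of Theorem \ref{gf} can simply be deleted.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item Let $\G$ be geometrically infinite and let $f$ be any increasing function. There is $w_0\in\wedge^2\R^{n+1}$, with symmetric stabilizer and discrete orbit, such that $\cN(T)\ge f(T)$ for all large $T$.
\item Let $\G$ be geometrically finite with a cusp of rank greater than $\delta$. In a suitable representation there is a discrete orbit for which $\log\cN(T)/\log T$ has no limit.
\end{enumerate}
\end{theorem}

Part (2) applies to every finitely generated Fuchsian group of the second kind with a cusp. Part (1) and Theorem \ref{gf} give:

\begin{corollary}
$\G$ is geometrically finite if and only if every infinite discrete orbit $w_0\G$ with $G_{w_0}$ symmetric satisfies $\cN(T)\sim cT^a(\log T)^b$ for some $a,c>0$ and $b\ge0$.
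\end{corollary}

\subsection{On the proofs}
We do not use translates of $G_{w_0}$-orbits. Instead we study the rescaled operators $\g/T\in\End(V)$, as Maucourant \cite{Ma} did for lattices. Their limiting distribution counts the elements $\g$ for which $\g o$ stays away from the zeros of $p_{w_0}$ (\S\ref{equi}). The others are controlled by a variant of Sullivan's shadow lemma \cite{Su}, in which the shadow of $\g$ is defined by the vector $w_0\g$ (\S\ref{count}). For Theorem \ref{gf} we write the contribution of each cusp as a double sum over $\mathbb Z^{r_\xi}$ and $\G$ (\S\ref{cusps}); a related decomposition is used in \cite{PP2}. When $r_\xi=\delta$ we evaluate it by Dirichlet's hyperbola method (\S\ref{corank}). Theorem \ref{sharp} is proved in \S\ref{examples}.

\section{Equidistribution of rescaled group elements}\label{equi}

\subsection{Notation}
In this section $V$ may be any nontrivial representation. We put $s=\delta/\lambda$ and $t(g)=d(o,go)$. We identify $\Hb$ with the closed unit ball centered at $o$, with its Euclidean metric. Lipschitz norms include the supremum norm. The Busemann function $\beta_\xi(x,y)=\lim_{z\to\xi}(d(x,z)-d(y,z))$ satisfies
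\begin{equation}\label{poisson}
e^{\beta_\xi(o,x)}=\frac{1-|x|^2}{|x-\xi|^2},\qquad 1-|x|^2\asymp e^{-d(o,x)},
\end{equation}
and $d\nu_x/d\nu_o(\xi)=e^{\delta\beta_\xi(o,x)}$.

We write $g$ also for its image in $\End(V)$. Its operator norm is $|g|=e^{\lambda t(g)}$. By \cite{Su},
\begin{equation}\label{growth}
\#\{\g\in\G:|\g|\le R\}\ll R^s\qquad(R>0).
\end{equation}
Extend $p_w$ to $\bH^n$ by the formula
\begin{equation}\label{pw}
|wg|=p_w(go)\,|g|.
\end{equation}
The operator $e^{-\lambda t}a_t$ is a polynomial in $e^{-t}$ with constant term $P$. Hence $p_w$ is Lipschitz on $\Hb$, with norm $O(|w|)$. Passing to the boundary in \eqref{pw} gives
\begin{equation}\label{cocycle}
p_{wg}(g^{-1}\xi)=e^{\lambda\beta_\xi(o,go)}p_w(\xi)\qquad(\xi\in\partial\bH^n).
\end{equation}
If $g=k_1a_tk_2$ with $k_i\in K$, $t\ge0$ and $|g|\ll T$, then
\begin{equation}\label{cartan}
(go,\,g/T)=(k_1X_0^+,\,e^{\lambda t}k_1Pk_2/T)+O(e^{-t}).
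\end{equation}

Let $N$ be the horospherical subgroup fixing $X_0^+$, so that $nP=P$ for $n\in N$. We give $G/N\cong K\times A$ the measure class of $\nu^+\times dt$.

\subsection{Consequences of mixing}
We use the following known results.

\begin{theorem}\label{input}
Let $|\mB|<\infty$.
\begin{enumerate}
\item Let $f\in C(K\times K)$ satisfy $f(k_1m,k_2)=f(k_1,mk_2)$ for $m\in M$. If this value is independent of $m$, or if $\G$ is Zariski dense, then, writing $\g=k_1(\g)a_{t(\g)}k_2(\g)$,
\[
\lim_{R\to\infty}e^{-\delta R}\sum_{t(\g)\le R}f(k_1(\g),k_2(\g))=\frac1{\delta|\mB|}\int f\,d\nu^+d\nu^-.
\]
\item If $\G$ is Zariski dense, then $A$ is mixing on $\G\ba G$ for the $M$-invariant lift of $\mB$, and $\G$ is ergodic on $G/N$.
\item If $\G$ is Zariski dense and geometrically finite, there are $\eta_0>0$ and Radon measures $m_1,m_2$ on $\G\ba G$ such that, for $t>0$ and Lipschitz functions $\Psi_1,\Psi_2$ supported in a fixed compact set,
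\begin{multline*}
e^{(n-1-\delta)t}\int_{\G\ba G}\Psi_1(x)\Psi_2(xa_t)\,dx\\
=m_1(\Psi_1)m_2(\Psi_2)+O(e^{-\eta_0t}\|\Psi_1\|_\Lip\|\Psi_2\|_\Lip).
\end{multline*}
\end{enumerate}
\end{theorem}

The two cases of (1) are \cite[Th\'eor\`eme 4.1.1]{Ro} and \cite[Theorem 7.16 and \S7.7]{OS}. Part (2) is \cite[Theorems 1.1 and 1.2]{Wi}, and is in \cite{Ba,Ro} for $n=2$. Part (3) is \cite[Theorem 1.2]{LPS}, which relies on \cite{SW} when there are no cusps.

The next lemma allows us to treat arbitrary norms without Zariski density. Its last step is the usual passage from double ergodicity to metric ergodicity; see \cite{BF}.

\begin{lemma}\label{metric}
Let $\G$ be Zariski dense with $|\mB|<\infty$, and let $\pi:\G\to\mathrm U(d)$ be a homomorphism. Every measurable $\Theta:G/N\to\mathbb C^d$ with $\Theta(\g x)=\pi(\g)\Theta(x)$ for all $\g\in\G$ is constant almost everywhere.
\end{lemma}

\begin{proof}
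By ergodicity, the pointwise inner product of two such maps is almost everywhere constant. So these maps form a Hilbert space of dimension at most $d$, on which $MA$ acts unitarily by right translation. We may therefore assume that $\Theta(xa_t)=e^{i\tau t}\Theta(x)$ with $\tau\in\R$.

Let $k_0\in K$ conjugate $a_t$ to $a_{-t}$. For $m\in M$, the function $g\mapsto\langle\Theta(gN),\Theta(gk_0mN)\rangle$ is defined $\mB$-almost everywhere on $\G\ba G$, and right translation by $a_t$ multiplies it by $e^{2i\tau t}$. By mixing it is a constant $h(m)$, which is zero unless $\tau=0$. Integrating over $\G\ba G$ shows that $h$ is a matrix coefficient of a finite dimensional representation of $M$, hence a polynomial. Extend it to the open Bruhat cell by $h(nk_0man')=h(m)$. This is a bounded rational function on $G$. Almost every pair in $(G/N)^2$ has the form $(gN,gk_0maN)$, so
\[
\langle\Theta(gN),\Theta(g'N)\rangle=h(g^{-1}g')\quad\text{almost everywhere}.
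\]
Thus $\det(h(g_i^{-1}g_j'))_{0\le i,j\le d}$ vanishes almost everywhere. Choose $g_*$ with $g_*X_0^+\in\Lambda$. By continuity the determinant vanishes, where defined, on the Zariski dense set $(\G g_*)^{2d+2}$. So it vanishes identically, and the left translates of $h$ span a finite dimensional subspace of $L^\infty(G)$. Bounded finite dimensional representations of $G$ are trivial, so $h$ is constant. Hence $|\Theta(x)-\Theta(y)|$ is almost everywhere constant. It is arbitrarily small on sets of positive measure, so it is zero.
\end{proof}

\subsection{The limit measure}
For $F\in C_c(\Hb\times\End(V))$ put
\[
\mu_T(F)=T^{-s}\sum_{\g\in\G}F(\g o,\g/T).
\]
Call $F$ \emph{$M$-invariant} if $F(g_1X_0^+,g_1mPg_2)$ is independent of $m\in M$ for all $g_1,g_2\in G$. This notion does not depend on $o$ or $X_0$.

\begin{proposition}\label{limit}
Let $|\mB|<\infty$. Then $\mu_T$ converges vaguely to a Radon measure $\mu$ as $T\to\infty$. If $\G$ is Zariski dense or $F$ is $M$-invariant, then
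\begin{equation}\label{mu}
\mu(F)=\frac1{|\mB|}\int_{K\times\R\times K}F(k_1X_0^+,e^{\lambda u}k_1Pk_2)\,e^{\delta u}\,d\nu^+(k_1)\,du\,d\nu^-(k_2).
\end{equation}
If moreover $\G$ is geometrically finite, there is $\eta>0$ such that, for such $F$ supported in a fixed compact set and for $T\ge1$,
\begin{equation}\label{rate}
\mu_T(F)=\mu(F)+O(\|F\|_\Lip T^{-\eta}).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{growth} it suffices to treat $F$ with $\|F\|_\Lip\le1$. Also by \eqref{growth}, changing each term with $|\g|\ll T$ by $O(e^{-t(\g)})$ changes $\mu_T(F)$ by a negative power of $T$. We call such changes negligible. In the two cases of \eqref{mu}, convergence to the stated limit follows from \eqref{cartan} and Theorem \ref{input}(1) by partial summation.

\emph{Step 1: the rate for Zariski dense groups.} Let $\psi\ge0$ be a function on $G$ of integral one, supported in the $\e$-neighborhood of the identity, with Lipschitz norm at most a power of $1/\e$. Put $\Psi(\G g)=\sum_\g\psi(\g g)$. For $g,g'\in\supp\psi$, replacing each $\g$ by $g^{-1}\g g'$ changes $\mu_T(F)$ by $O(\e)$. Averaging against $\psi(g)\psi(g')$ and unfolding, we get
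\[
\mu_T(F)=T^{-s}\int_GF(go,g/T)\int_{\G\ba G}\Psi(x)\Psi(xg)\,dx\,dg+O(\e).
\]
In Cartan coordinates $dg=c_n(\sinh t)^{n-1}dk_1\,dt\,dk_2$. We may take $\eta_0<\min(1,\delta)$ in Theorem \ref{input}(3). For a fixed $D>0$ it gives
\[
c_n(\sinh t)^{n-1}\int\Psi(xk_1^{-1})\Psi(xa_tk_2)\,dx=e^{\delta t}\bigl(B_\e(k_1,k_2)+O(\e^{-D}e^{-\eta_0t})\bigr),
\]
where $B_\e=O(\e^{-D})$. Insert this and \eqref{cartan}, extend the $t$-integral to $\R$, and substitute $u=t-\lambda^{-1}\log T$. The result is
\[
\mu_T(F)=J_\e+O(\e+\e^{-D}T^{-\eta_0/\lambda}),
\]
with $J_\e$ independent of $T$. Letting $T\to\infty$ shows that $J_\e=\mu(F)+O(\e)$. Taking for $\e$ a small negative power of $T$ proves \eqref{rate}.

\emph{Step 2: reduction to a smaller dimension.} Let $\bH^{n'}$ be the smallest totally geodesic subspace whose boundary contains $\Lambda$, and put $G'=\SO(n',1)^\circ$. Moving $o$ is a negligible change, so we may assume that $X_0$ is tangent to $\bH^{n'}$. Then $A\subset G'$ and $\SO(n-n')\subset M$. A subgroup $\G_0$ of index at most two in $\G$ lies in $G'\times\SO(n-n')$. Up to a negligible change, the sum over a coset $\G_0\g_1$ is the sum over $\G_0$ for the function $F(x,b\g_1)$, which is $M$-invariant if $F$ is. So in proving convergence and its rate we may assume $\G=\G_0$.

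Write $\g=\g'\rho(\g)$ with $\g'\in G'$ and $\rho(\g)\in\SO(n-n')$. The map $\g\mapsto\g'$ is an isomorphism onto a Zariski dense discrete subgroup $\G'$ of $G'$. This group has the same critical exponent and Bowen-Margulis-Sullivan measure as $\G$, and it is geometrically finite if $\G$ is. If $F$ is $M$-invariant, replacing $\g$ by $\g'$ is negligible by \eqref{cartan}. Then \eqref{rate} follows from Step 1 for $\G'$.

\emph{Step 3: convergence for all $F$.} Let $\mu'$ be the limit measure for $\G'$, and $C$ the closure of $\rho(\G)$. By the Peter-Weyl theorem it suffices to show, for each nontrivial irreducible unitary representation $\pi$ of $C$, that the matrix valued measures
\[
F\mapsto T^{-s}\sum_\g F(\g'o,\g'/T)\,\pi(\rho(\g))
\]
tend to zero. A subsequential limit has the form $\Theta\mu'$, with $\Theta$ bounded and $\Theta(\g'x,\g'b)=\pi(\rho(\g))\Theta(x,b)$ almost everywhere. Pull $\Theta$ back by the $G'$-equivariant map $(g,k)\mapsto(gX_0^+,gPk)$, defined on $G'/(N\cap G')\times(K\cap G')$. By \eqref{mu} and Lemma \ref{metric}, for almost every $k$ each column of the pullback is constant in $g$. This constant vector is fixed by $\pi(C)$, so it is zero.
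\end{proof}

The measure $\mu$ is carried by $\partial\bH^n\times\End(V)$. It is homogeneous: dilating a set by $R$ in the second variable multiplies its measure by $R^s$.

\subsection{Counting away from the zeros}

\begin{lemma}\label{height}
Let $\|\cdot\|$ be $K$-invariant. Let $v\in V$ be fixed by the horospherical subgroup of $\xi\in\partial\bH^n$, and let $m\in G$ preserve the horospheres at $\xi$. Then $\|vmg\|=\|vg\|$ for all $g\in G$.
\end{lemma}

\begin{proof}
We have $mg\in ngK$ for some $n$ in that horospherical subgroup.
\end{proof}

From now on $\omega$ denotes a bounded non-increasing function on $(0,\infty)$ which tends to $0$ at infinity. It may change from line to line. An estimate is \emph{effective} if one can take $\omega(T)=\min(1,T^{-\eta})$ with $\eta>0$.

For a Lipschitz function $\phi\ge0$ on $\Hb$ and $0<\theta\le1$, define
\begin{gather*}
\cA(\phi,\theta)=\{w\in V:p_w\ge\theta|w|\text{ on }\supp\phi\},\\
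\cN_\phi(w,T)=\sum_{\g\in\G,\ \|w\g\|<T}\phi(\g o),\qquad c_\phi(w)=\int_{\|wb\|<1}\phi(x)\,d\mu(x,b).
\end{gather*}

\begin{proposition}\label{local}
Let $|\mB|<\infty$. Uniformly for $T>0$ and nonzero $w\in\cA(\phi,\theta)$,
\begin{equation}\label{loc}
\cN_\phi(w,T)=c_\phi(w)T^s+O\bigl((T/|w|)^s\,\omega(T/|w|)\bigr).
\end{equation}
If $\G$ is Zariski dense or the norm is $K$-invariant, then
\begin{equation}\label{cphi}
c_\phi(w)=\frac1{\delta|\mB|}\int\phi(k_1X_0^+)\,\|wk_1Pk_2\|^{-s}\,d\nu^+(k_1)\,d\nu^-(k_2).
\end{equation}
If moreover $\G$ is geometrically finite, then \eqref{loc} is effective, with $\eta$ independent of $\phi,\theta$ and with implied constant $O(\|\phi\|_\Lip\theta^{-s-1})$.
\end{proposition}

\begin{proof}
We may assume $|w|=1$. By \eqref{pw}, $|wb|=p_w(x)|b|$ on the supports of $\mu_T$ and $\mu$. There, $\phi(x)\ne0$ and $\|wb\|\le2$ imply $|b|\le B$, for some $B\ge1$ with $B\asymp1/\theta$. With \eqref{growth} this settles the range $T\le1$.

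For $0<\e\le1$ choose functions $\chi^\pm$ on $[0,\infty)$ of Lipschitz norm $O(1/\e)$, with
\[
1_{[0,1-\e)}\le\chi^-\le1_{[0,1)}\le\chi^+\le1_{[0,1+\e)}.
\]
Fix also a Lipschitz $\chi$ with $1_{[0,1]}\le\chi\le1_{[0,2]}$, and put
\[
F^\pm(x,b)=\phi(x)\,\chi^\pm(\|wb\|)\,\chi(|b|/B).
\]
Then $\mu_T(F^-)\le T^{-s}\cN_\phi(w,T)\le\mu_T(F^+)$. By homogeneity, $\mu(F^\pm)=c_\phi(w)(1+O(\e))$ and $c_\phi(w)\ll\|\phi\|_\infty B^s$. For fixed $\e$, the functions $F^\pm$ are equicontinuous as $w$ varies, with a common compact support. Hence Proposition \ref{limit} gives \eqref{loc}.

Every vector in $VP$ is fixed by the horospherical subgroup of $X_0^-$. So for a $K$-invariant norm, Lemma \ref{height}, applied to $\|\cdot\|$ and to $|\cdot|$, shows that $F^\pm$ is $M$-invariant. Thus \eqref{cphi} follows from \eqref{mu}. Finally, \eqref{rate} for the function $F^\pm(x,Bb)$ at the parameter $BT$ gives
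\[
\mu_T(F^\pm)-\mu(F^\pm)\ll\|\phi\|_\Lip B^{s+1}\e^{-1}T^{-\eta}.
\]
Take $\e=T^{-\eta/2}$.
\end{proof}

\section{Shadows and orbital counting for arbitrary vectors}\label{count}

\subsection{The shadow of an orbit point}\label{shadows}
Put $\Delta=\G_{w_0}$, $p=p_{w_0}$ and $Y=\bH^n\cup\Omega$. By \eqref{pw}, $p$ vanishes on the limit set of $\Delta$. So $\Delta$ acts properly discontinuously on $Y$, and freely because it is torsion-free. By \eqref{cocycle} and conformality,
\begin{equation}\label{equiv}
\sigma(\g E)=\int_Ep_{w_0\g}^{-s}\,d\nu_o\qquad(\g\in\G,\ E\subset\g^{-1}\Omega).
\end{equation}
In particular $\sigma$ is $\Delta$-invariant.

In this subsection $\mB$ may be infinite. Consider the seminorm $|w|_\Lambda=\max_\Lambda p_w$ on $V$. We assume $|w_0|_\Lambda>0$, so that $|w_0\g|_\Lambda>0$ for all $\g\in\G$. The function $p_w|_\Lambda$ depends only on $w$ modulo the kernel of this seminorm. Hence it is Lipschitz with constant $O(|w|_\Lambda)$.

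Define the \emph{shadow} of $\g\in\G$ to be
\[
\cO(\g)=\g\{\xi\in\Lambda:p_{w_0\g}(\xi)>\tfrac12|w_0\g|_\Lambda\}\subset\Omega.
\]
For $h\in\Delta$ we have $\cO(h\g)=h\cO(\g)$.

\begin{lemma}\label{shadow}
The following hold with constants independent of $w_0$.
\begin{enumerate}
\item $\sigma(\cO(\g))\gg|w_0\g|_\Lambda^{-s}$.
\item For $R>0$, each point lies in $\cO(\g)$ for only $O(1)$ elements $\g$ with $R/2<|w_0\g|_\Lambda\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Lipschitz bound, $\g^{-1}\cO(\g)$ contains a ball of $\Lambda$ of fixed radius. Such balls have $\nu_o$-measure bounded below, so (1) follows from \eqref{equiv}.

For (2), suppose that $\g$ and $\g g$ both lie in the given range, and that both shadows contain $\g\zeta$. It suffices to bound $t=t(g)$. For $w=w_0\g/R$ we have
\[
|w|_\Lambda,\ |wg|_\Lambda\le1,\qquad p_w(\zeta),\ p_{wg}(g^{-1}\zeta)\in(\tfrac14,1].
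\]
By \eqref{cocycle}, $\beta_\zeta(o,go)=O(1)$. So $|go-\zeta|\ll e^{-t/2}$ by \eqref{poisson}.

Fix distinct points $\xi_1,\xi_2\in\Lambda$. One of them, say $\xi_i$, is at distance at least $|\xi_1-\xi_2|/2$ from $g^{-1}o$. The point $\zeta'=g\xi_i\in\Lambda$ then satisfies
\[
\beta_{\zeta'}(o,go)=-\beta_{\xi_i}(o,g^{-1}o)\ge t-O(1).
\]
By \eqref{poisson}, $|go-\zeta'|\ll e^{-t}$, and hence $|\zeta-\zeta'|\ll e^{-t/2}$. If $t$ is large, the Lipschitz bound gives $p_w(\zeta')\ge1/8$. Then $1\ge p_{wg}(g^{-1}\zeta')\gg e^{\lambda t}$ by \eqref{cocycle}. Thus $t$ is bounded.
\end{proof}

\begin{proposition}\label{tail}
For every $\Delta$-invariant Borel set $E\subset\Omega$ and every $R>0$,
\[
\#\{\Delta\g\in\Delta\ba\G:|w_0\g|_\Lambda\le R,\ \cO(\g)\subset E\}\ll R^s\,\sigma(E\cap\cD).
\]
\end{proposition}

\begin{proof}
Let $I$ be the set of $\g$ with $R/2<|w_0\g|_\Lambda\le R$ and $\cO(\g)\subset E$. By Lemma \ref{shadow} and unfolding,
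\[
R^{-s}\,\#(\Delta\ba I)\ll\sum_{\g\in\Delta\ba I}\sigma(\cO(\g))=\sum_{\g\in I}\sigma(\cO(\g)\cap\cD)\ll\sigma(E\cap\cD).
\]
Apply this to $2^{-j}R$ and sum over $j\ge0$.
\end{proof}

Since $|w|_\Lambda\ll\|w\|$, the case $E=\Omega$ is the upper bound in Remark \ref{rem}(3). We also note that, by \eqref{cocycle}, \eqref{poisson} and the boundedness of $p$, there is $C_0$ such that
\begin{equation}\label{near}
|\g o-\xi|^2\le C_0(1-|\g o|^2)\quad\text{if }|w_0\g|_\Lambda>1\text{ and }\xi\in\cO(\g).
\end{equation}

\subsection{Proof of Theorem \ref{main}}
For a function $\phi$ on $Y$ put $\bar\phi=\sum_{h\in\Delta}\phi\circ h^{-1}$. Then
\begin{equation}\label{unfold}
\cN_\phi(w_0,T)=\sum_{\Delta\g:\ \|w_0\g\|<T}\bar\phi(\g o).
\end{equation}
A \emph{cutoff} for a compact set $E\subset Y$ is a Lipschitz function $\phi\ge0$, compactly supported in $Y$, with $\bar\phi\le1$ everywhere and $\bar\phi=1$ on $E$. To construct one, take a compactly supported Lipschitz $\phi_1\ge1_E$ and put $\phi=\phi_1/\max(1,\bar\phi_1)$.

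Define a measure on $\Omega$ by $\sigma'(E)=\mu\{(x,b):x\in E,\ \|w_0b\|<1\}$. Proposition \ref{local} gives
\[
T^{-s}\cN_\phi(w_0,T)\to\sigma'(\phi)
\]
for every Lipschitz $\phi\ge0$ with compact support in $Y$. Hence $\sigma'$ is $\Delta$-invariant. For the norm $|\cdot|$, \eqref{cphi} gives $\sigma'=|\nu_o|\sigma/(\delta|\mB|)$. By equivalence of norms and homogeneity, $\sigma'\asymp\sigma$ for every norm. Moreover $\sigma\ne0$, because $\Omega$ meets $\Lambda$. So parts (1) and (2) will follow once we prove
\[
\lim_{T\to\infty}T^{-s}\cN(T)=\sigma'(\cD).
\]

Using cutoffs for larger and larger compact sets in \eqref{unfold}, we get $\liminf T^{-s}\cN(T)\ge\sigma'(\cD)$. For the opposite inequality we may assume $\sigma(\cD)<\infty$. Given $\e>0$, choose a compact $E\subset\Omega$ with $\sigma(\cD\smallsetminus\Delta E)<\e$. The set
\[
E'=\{x\in\Hb:|x-\xi|^2\le C_0(1-|x|^2)\text{ for some }\xi\in E\}
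\]
is a compact subset of $Y$. Let $\phi$ be a cutoff for it. Consider the cosets $\Delta\g$ with $\|w_0\g\|<T$. By Proposition \ref{tail}, $O(1)$ of them have $|w_0\g|_\Lambda\le1$, and $O(\e T^s)$ of them have a shadow disjoint from $\Delta E$. All others satisfy $\g o\in\Delta E'$, by \eqref{near}. Therefore
\begin{equation}\label{upper}
\cN(T)\le\cN_\phi(w_0,T)+O(\e T^s)+O(1).
\end{equation}
Since $\sigma'(\phi)\le\sigma'(\cD)$, this proves (1) and (2).

The inequality \eqref{upper} does not use the finiteness of $\mB$. If $|\mB|=\infty$, the left side of \eqref{growth} is $o(R^s)$ by \cite[Th\'eor\`eme 4.1.1]{Ro}. Then $\cN_\phi(w_0,T)=o(T^s)$, which gives the last assertion of Remark \ref{rem}(3).

For (3), normalize $|w_0|=1$ and let $\e$ be as in the statement. We have $0<\sigma(\Omega)<\infty$, so $\Delta$ is finite, hence trivial. Also $\sigma\{p\le\theta\}\ll\theta^\e$. For small $\theta$, apply Proposition \ref{local} to $\phi=\min(1,\max(0,p/\theta-1))$. It gives
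\[
\cN_\phi(w_0,T)=cT^s+O(\theta^\e T^s+\theta^{-s-2}T^{s-\eta}).
\]
It remains to count the $\g$ with $\|w_0\g\|<T$ and $p(\g o)<2\theta$. Discard the $O(\theta^{-2\delta})$ elements with $e^{-t(\g)/2}>\theta$ or $|w_0\g|_\Lambda\le1$. For the others, \eqref{near} shows that $p\ll\theta$ on $\cO(\g)$. By Proposition \ref{tail} their number is $O(\theta^\e T^s)$. Taking for $\theta$ a small negative power of $T$ completes the proof.\qed

\section{On the cuspidal part of a tubular orbit}\label{cusps}

\subsection{Tubular vectors}\label{tubular}
Suppose that $G_{w_0}$ is symmetric. Its identity component is conjugate to $\SO(k,1)^\circ\times\SO(n-k)$. It is transitive on a totally geodesic subspace $S$ of dimension $k$, and its orbits in $\partial\bH^n\smallsetminus\partial S$ are open. The function $p^2$ is real analytic on the sphere and not identically zero, and its zero set is $G_{w_0}$-invariant by \eqref{cocycle}. So $p>0$ off $\partial S$. Hence $p\asymp1$ on the compact set of points whose nearest point in $S$ is a given $x_0$. On this set $d(x,o)=d(x,S)+O(1)$. By \eqref{pw} and transitivity, $w_0$ is tubular.

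For the rest of this section, $\G$ is geometrically finite, $w_0$ is tubular, and $w_0\G$ is infinite and discrete. Since $p(x)\asymp e^{\lambda(d(x,S)-d(x,o))}$, we have $Y=\Hb\smallsetminus\partial S$. The group $\Delta$ preserves $S$, and the nearest point projection $\pr:Y\to S$ is proper and $\Delta$-equivariant. Discreteness says that
\begin{equation}\label{fin}
\Delta\ba\{\g\in\G:d(\g o,S)\le R\}\quad\text{is finite for every }R.
\end{equation}
If $\Lambda\subset\partial S$, the convex hull of $\Lambda$ lies in $S$. Then $d(\g o,S)$ is bounded, and the orbit is finite by \eqref{fin}. So $p$ does not vanish identically on $\Lambda$.

Put $X=\G o\cup\Lambda$. We use the standard description of geometrically finite groups \cite{Bo}. There is a $\G$-invariant, locally finite family of disjoint closed horoballs $\cH_\xi$, based at the parabolic fixed points, such that $\G$ is cocompact on each closed $R$-neighborhood of the convex hull of $\Lambda$ with their interiors removed. This remains true if all the horoballs are shrunk by the same amount. Moreover, $\G_\xi$ is cocompact on $X\smallsetminus\{\xi\}$. Fix $x_0\in S$, and shrink the horoballs so that none contains $x_0$.

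\begin{lemma}\label{reduction}
The parabolic fixed points in $\partial S$ form finitely many $\Delta$-orbits. The set of $x\in X\cap Y$ with $\pr(x)\notin\bigcup_{\xi\in\partial S}\cH_\xi$ has relatively compact image in $\Delta\ba Y$.
\end{lemma}

\begin{proof}
The point $\pr(x)$ is within distance $1$ of the segment or ray $[x_0,x]$. So for large $R$, the set $S_0$ of points of $S$ within distance $R$ of the convex hull contains $\pr(X\cap Y)$ and $x_0$. It is convex, and contains the ray from $x_0$ to each point of $\Lambda\cap\partial S$.

Let $S_1$ be the part of $S_0$ outside the interiors of all the horoballs. It lies within bounded distance of $\G o$, so it is compact modulo $\Delta$ by \eqref{fin}. A horoball which meets $S_0$ also meets $S_1$, because $S_0$ is connected and contains $x_0$. By local finiteness, these horoballs form finitely many $\Delta$-orbits. They include all those based in $\partial S$, and each of the others meets $S$ in a compact set. Both assertions follow.
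\end{proof}

\subsection{Coordinates at a cusp}
Let $\xi\in\partial S$ be a parabolic fixed point. We use the upper half space $\{(u,y):u\in\R^{n-1},\ y>0\}$ with $\xi=\infty$. Then $S=(u_0+W)\times\R_{>0}$ for a linear subspace $W$. Let $u^\perp$ be the component of $u$ orthogonal to $W$, and let $n(u)\in G$ be the translation by $u$. For $x=(u,y)$, the height $H(x)$ of $\pr(x)$ satisfies
\begin{equation}\label{H}
H(x)^2=|(u-u_0)^\perp|^2+y^2,\qquad\cosh d(x,S)=H(x)/y.
\end{equation}
The function $H$ is $\Delta_\xi$-invariant.

By Bieberbach's theorem, after a choice of origin, $\G_\xi$ has a free abelian subgroup of finite index whose elements have the form $q=n(\tau(q))m(q)$. Here $\tau$ and $m$ are homomorphisms to $\R^{n-1}$ and to the rotation group $\SO(n-1)$. Let $\Delta'$ be the intersection of this subgroup with $\Delta$. Choose in it a subgroup $\Pi\cong\mathbb Z^{r_\xi}$ such that $\Delta'\cap\Pi$ is trivial and $\Delta'\Pi$ has finite index. Let $M_\xi$ be the closure of $m(\Pi)$. If every parabolic element has a unipotent power, we choose $\Pi$ so that $M_\xi$ is trivial.

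Put $\ell(q)=\tau(q)^\perp$. For $x$ in a compact subset of $\Hb\smallsetminus\{\xi\}$,
\begin{equation}\label{Hq}
H(qx)=|\ell(q)|+O(1)\qquad(q\in\Pi).
\end{equation}
Distinct elements of $\Pi$ lie in distinct cosets of $\Delta$. So \eqref{fin}, \eqref{H} and \eqref{Hq} show that $\ell$ is proper on $\Pi$. It therefore maps $\Pi$ isomorphically onto a lattice in a subspace $W'\subset W^\perp$ of dimension $r_\xi$.

Choose a Lipschitz function $\psi\ge0$, compactly supported in $\Hb\smallsetminus\{\xi\}$, such that
\begin{equation}\label{partition}
\sum_{g\in\Delta'\Pi}\psi(g^{-1}x)=1\qquad(x\in X\smallsetminus\{\xi\}).
\end{equation}
Then $\nu_o(\psi)>0$. Put $\Pi_0=\{q\in\Pi:|\ell(q)|\ge q_0\}$, where $q_0\ge1$ is so large that $\pr(qx)\in\cH_\xi$ and $H(qx)\asymp|\ell(q)|$ for $q\in\Pi_0$ and $x\in\supp\psi$. The contribution of the cusp is
\[
\cN^\xi(T)=\sum_{q\in\Pi_0}\cN_\psi(w_0q,T).
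\]
It is zero if $r_\xi=0$.

\begin{proposition}\label{decomp}
Let $\Xi$ be a set of representatives for the $\Delta$-orbits of parabolic fixed points in $\partial S$. There is a Lipschitz $\phi\ge0$, compactly supported in $Y$, such that for all $T$
\[
\cN(T)=\cN_\phi(w_0,T)+\sum_{\xi\in\Xi}\frac{\cN^\xi(T)}{[\Delta_\xi:\Delta']}.
\]
\end{proposition}

\begin{proof}
Put $\Psi_\xi=[\Delta_\xi:\Delta']^{-1}\sum_{q\in\Pi_0}\psi\circ q^{-1}$. The function $\bar\Psi_\xi$ is locally Lipschitz on $Y$ and vanishes outside $\Delta\pr^{-1}(\cH_\xi)$. These sets are disjoint for distinct $\xi\in\Xi$. On $\pr^{-1}(\cH_\xi)$ only elements of $\Delta_\xi$ contribute to $\bar\Psi_\xi$, so that
\[
\bar\Psi_\xi(x)=\frac1{[\Delta_\xi:\Delta']}\sum_{h\in\Delta_\xi/\Delta'}\ \sum_{g\in\Delta'\Pi_0}\psi(g^{-1}h^{-1}x).
\]
For $x\in X$ this is at most $1$, by \eqref{partition}. It equals $1$ when $H(x)$ is large, because the omitted terms of \eqref{partition} then vanish by \eqref{Hq}.

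Apply Lemma \ref{reduction} with smaller horoballs. It shows that on $X\cap Y$ the nonnegative function $1-\sum_\xi\bar\Psi_\xi$ vanishes outside $\Delta E$ for a compact $E\subset Y$. Let $\phi$ be the product of $\max(0,1-\sum_\xi\bar\Psi_\xi)$ and a cutoff for $E$. Then $\bar\phi+\sum_\xi\bar\Psi_\xi=1$ on $\G o$. Now unfold as in \eqref{unfold}, and use $\cN_{\psi\circ q^{-1}}(w_0,T)=\cN_\psi(w_0q,T)$.
\end{proof}

\subsection{The orbit of the parabolic group}
Assume $r_\xi\ge1$. The map $u\mapsto w_0n(u)$ is polynomial, and $|w_0n(u)|\asymp(1+|u^\perp|)^\lambda$ by \eqref{H}. So it depends only on $u^\perp$ and has degree $\lambda$. Its top homogeneous part $Q$ satisfies $|Q(u)|\asymp|u|^\lambda$ on $W^\perp$. Thus
\begin{equation}\label{Q}
w_0q=Q(\ell(q))m(q)+O(|\ell(q)|^{\lambda-1}),\qquad|w_0q|\asymp|\ell(q)|^\lambda\qquad(q\in\Pi_0).
\end{equation}
Each vector $Q(u)$ is fixed by all translations, since
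\[
Q(u)n(u')=\lim_{R\to\infty}R^{-\lambda}w_0n(Ru+u')=Q(u).
\]

If $go=(u,y)\in\supp\psi$ and $q\in\Pi_0$, then $|g|\asymp y^{-\lambda}$, and $|w_0qg|\asymp(|\ell(q)|/y)^\lambda$ by \eqref{H}. Hence there is $\theta>0$ such that the closed cone $\cA=\cA(\psi,\theta)$ contains $w_0\Pi_0$.

Let $du$ be the Lebesgue measure on $W'$ giving $\ell(\Pi)$ covolume one, and $dm$ the probability Haar measure on $M_\xi$. By Weyl's equidistribution theorem, for $f\in C_c(W'\times M_\xi)$,
\begin{equation}\label{weyl}
\lim_{R\to\infty}R^{-r_\xi}\sum_{q\in\Pi}f(\ell(q)/R,m(q))=\int f\,du\,dm.
\end{equation}
In particular $\cA$ contains $Q(u)m$ for all $u\in W'$ and $m\in M_\xi$. Let $\alpha$ be the image of $du\,dm$ under $(u,m)\mapsto Q(u)m$. It is a measure on $\cA$, homogeneous of degree $s'=r_\xi/\lambda$.

A \emph{gauge of size $R$} is a positively homogeneous function $\Phi$ of degree one on $\cA$, with $\Phi(w)\asymp R|w|$ and with Lipschitz constant $O(R)$. The implied constants here are regarded as fixed.

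\begin{lemma}\label{gauge}
Uniformly for $T,R>0$ and gauges $\Phi$ of size $R$,
\[
\#\{q\in\Pi_0:\Phi(w_0q)<T\}=\alpha\{\Phi<T\}+O\bigl((T/R)^{s'}\omega(T/R)\bigr).
\]
The estimate is effective for those $\Phi$ for which $\Phi(Q(u)m)$ is independent of $m\in M_\xi$.
\end{lemma}

\begin{proof}
We may assume $R=1$. The count vanishes for small $T$, so we may assume that $T$ is large. The function $\varphi(u,m)=\Phi(Q(u)m)^{1/\lambda}$ is homogeneous of degree one in $u$, comparable to $|u|$, and uniformly Lipschitz on $\{|u|=1\}\times M_\xi$. By \eqref{Q},
\[
\Phi(w_0q)^{1/\lambda}=\varphi(\ell(q),m(q))+O(1).
\]
The estimate now follows from \eqref{weyl}. It is uniform because the possible $\varphi$ form a precompact family on $\{|u|=1\}\times M_\xi$. If $\varphi$ is independent of $m$, it is a Lipschitz function on $W'$. Comparing each lattice point with its fundamental cell then gives the error $O(T^{(r_\xi-1)/\lambda})$.
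\end{proof}

We use two kinds of gauges. For $\g o\in\supp\psi$, the function
\[
\Phi_\g(w)=\|w\g\|
\]
is a gauge of size $|\g|$, by \eqref{pw}. Secondly,
\[
\Phi_0(w)=c_\psi(w)^{-1/s}
\]
is a gauge of size $1$. To see this, let $w,w'\in\cA$ be nonzero, and let $(x,b)\in\supp\mu$ with $x\in\supp\psi$. Then $\|wb\|\asymp|w||b|$, and consequently
\[
\|w'b\|\le\|wb\|\bigl(1+O(|w-w'|/|w|)\bigr).
\]
As $\mu$ is homogeneous and $\nu_o(\psi)>0$, we get $\Phi_0(w)\asymp|w|$ and $\Phi_0(w')\le\Phi_0(w)+O(|w-w'|)$.

Lemma \ref{gauge} is effective for these gauges, and for maxima of their multiples, if $M_\xi$ is trivial. By Lemma \ref{height} the same is true if the norm is $K$-invariant.

\section{Parabolic corank and the three asymptotic regimes}\label{corank}

\subsection{The contribution of one cusp}
We keep the notation of \S\ref{cusps}. In particular $s=\delta/\lambda$ and $s'=r_\xi/\lambda$.

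\begin{proposition}\label{onecusp}
Let $r_\xi\ge1$. As $T\to\infty$,
\[
\cN^\xi(T)\sim\begin{cases}
T^s\sum_{q\in\Pi_0}c_\psi(w_0q)&\text{if }r_\xi<\delta,\\[2pt]
s\,\alpha\{\Phi_0<1\}\,T^s\log T&\text{if }r_\xi=\delta,\\[2pt]
T^{s'}\sum_{\g\in\G}\psi(\g o)\,\alpha\{\Phi_\g<1\}&\text{if }r_\xi>\delta,
\end{cases}
\]
and the constants are positive and finite. Under hypothesis (a) or (b) of Theorem \ref{gf}, the error is $O(T^{\max(s,s')-\eta})$, after adding a multiple of $T^s$ to the main term if $r_\xi=\delta$.
\end{proposition}

\begin{proof}
Under (a) or (b), Proposition \ref{local} is effective. If also $r_\xi\ge\delta$, so is Lemma \ref{gauge} for all gauges used below. We call this the effective case.

\emph{The case $r_\xi<\delta$.} Sum \eqref{loc} over $w=w_0q$. By \eqref{Q}, the series $\sum_q|w_0q|^{-s+\eta}$ converges for small $\eta>0$. So the total error is $o(T^s)$ by dominated convergence, and $O(T^{s-\eta})$ in the effective case.

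\emph{The case $r_\xi>\delta$.} Sum in the other order:
\[
\cN^\xi(T)=\sum_\g\psi(\g o)\,\#\{q\in\Pi_0:\Phi_\g(w_0q)<T\}.
\]
Apply Lemma \ref{gauge} to each term. By \eqref{growth}, the series $\sum_\g|\g|^{-s'+\eta}$ converges for small $\eta>0$, and we conclude in the same way.

\emph{The case $r_\xi=\delta$.} Put $U=\sqrt T$ and $\kappa=\alpha\{\Phi_0<1\}$. Write $\cN^\xi(T)=\Sigma_1+\Sigma_2$, where $\Sigma_1$ is the sum over the $q$ with $\Phi_0(w_0q)<U$. By \eqref{loc},
\[
\Sigma_1=T^s\bigl(1+O(\omega(U))\bigr)\sum_{\Phi_0(w_0q)<U}\Phi_0(w_0q)^{-s}.
\]
By Lemma \ref{gauge} and partial summation, the last sum is $\kappa s\log U+o(\log U)$. In the effective case it is $\kappa s\log U+c_1+O(U^{-\eta})$ for a constant $c_1$.

In $\Sigma_2$ we sum over $q$ first. For fixed $\g$ we must count the vectors $w_0q$ in the set
\[
\{\Phi_\g<T,\ \Phi_0\ge U\}=\{\Phi_\g<T\}\smallsetminus\{\max(\Phi_\g,U\Phi_0)<T\}.
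\]
This subset of $\cA$ is empty unless $|\g|\ll U$, and in that range $\max(\Phi_\g,U\Phi_0)$ is a gauge of size $U$. By Lemma \ref{gauge}, the count equals the $\alpha$-measure of the set up to $O((T/|\g|)^s\omega(U))$. By \eqref{growth}, $\sum_{|\g|\ll U}|\g|^{-s}\ll\log U$. Summing over $\g$ and using the homogeneity of $\alpha$, we obtain
\begin{align*}
\Sigma_2&=\int_{\Phi_0\ge U}\cN_\psi(w,T)\,d\alpha(w)+O(T^s\omega(U)\log U)\\
&=T^s\int_{\Phi_0\ge1/U}\cN_\psi(w,1)\,d\alpha(w)+O(T^s\omega(U)\log U).
\end{align*}
The last integrand vanishes for large $|w|$. By \eqref{loc} it equals $\Phi_0(w)^{-s}\bigl(1+O(\omega(1/|w|))\bigr)$. Since $\alpha\{\Phi_0<R\}=\kappa R^s$, the integral is $\kappa s\log U+o(\log U)$. In the effective case it is $\kappa s\log U+c_2+O(U^{-\eta})$ for a constant $c_2$. Adding $\Sigma_1$ and $\Sigma_2$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{gf}}\label{proofgf}
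Geometrically finite groups have $|\mB|<\infty$. For tubular $w_0$, insert Propositions \ref{local} and \ref{onecusp} into Proposition \ref{decomp}. If $r\ge\delta$, the leading term comes from the cusps with $r_\xi=r$, and is positive. If $r<\delta$, it is positive by Theorem \ref{main}.

Now let $G_{\R w_0}=G_\xi$ be parabolic. Then $|w_0g|=|w_0|e^{-\lambda\beta_\xi(o,go)}$ and $Y=\Hb\smallsetminus\{\xi\}$. The point $\xi$ is not a radial limit point, as otherwise $w_0\G$ would accumulate at $0$. So either $\xi\notin\Lambda$, or $\xi$ is a parabolic fixed point. In the second case $w_0\G_\xi$ is bounded, hence finite, so $\Delta$ has finite index in $\G_\xi$. In both cases $X\cap Y$ is compact modulo $\Delta$. Thus $\cN(T)=\cN_\phi(w_0,T)$ for a cutoff $\phi$, and Proposition \ref{local} applies.\qed

\section{Discrete orbits with no asymptotic law}\label{examples}

\subsection{Proof of Theorem \ref{sharp}(1)}
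We use the broken geodesics of Kapovich and Liu. By \cite[Theorem 1.5]{KL}, which extends a theorem of Bonahon, $\G\ba\bH^n$ contains closed geodesics $C_1,C_2,\dots$ leaving every compact set. Fix a large absolute constant $L$, and pass to a subsequence whose mutual distances are at least $L$. By \cite[Lemma 4.1]{KL}, after passing to a further subsequence there are geodesic arcs $B_i$ from $C_i$ to $C_{i+1}$, orthogonal to both, which also leave every compact set. We may assume that the distance $d_i$ from $C_i$ to the image of $o$ increases with $i$.

Choose integers $n_i$ with $n_i\operatorname{length}(C_i)\ge L$. Starting at the foot of $B_1$, go $n_1$ times around $C_1$ and then follow $B_1$. Next go at least $n_2$ times around $C_2$, stopping at the foot of $B_2$, then follow $B_2$, and so on. In negative time, follow $B_1,C_2,B_2,\dots$ in the same manner. This defines a proper path $\R\to\G\ba\bH^n$. It has right angles and sides of length at least $L$. A lift of it is therefore a uniform quasigeodesic, and lies at Hausdorff distance at most an absolute constant $R_0$ from a geodesic $S$.

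Let $w_0\in\wedge^2\R^{n+1}$ be the unit bivector of $S$. Its stabilizer is conjugate to the symmetric subgroup $\SO(1,1)^\circ\times\SO(n-1)$. We have $\|w_0g\|\asymp e^{d(go,S)}$, with constants independent of $S$ because all these bivectors lie in one $G$-orbit. As the path is proper, only finitely many points of $\G o$ lie within any given distance of $S$. So $w_0\G$ is discrete and $\G_{w_0}$ is trivial.

The turns around $C_i$ give $n_i$ distinct points of $\G o$ within distance $d_i+R_0$ of $S$. Hence $\cN(T_i)\ge n_i$ for $T_i=Ce^{d_i}$, where $C$ does not depend on the integers $n_j$. Choosing $n_i\ge f(T_{i+1})$ gives $\cN(T)\ge f(T)$ for all $T\ge T_1$.\qed

\subsection{Proof of Theorem \ref{sharp}(2)}
Let $k>\delta$ be the rank of a cusp. Choose integers $1\le a<b$, with $a/b$ close to $1$, and real numbers $s_1,s_2$ such that
\[
\frac\delta{a+b}<s_1<s_2<\frac k{2b}.
\]
In the standard representation, let $v_o$ be a $K$-fixed unit vector. Let $v_\xi$ be the null vector of Euclidean length one in the positive cone that corresponds to $\xi\in\Lambda$. Put $w_\xi=v_\xi^{\otimes a}\otimes v_o^{\otimes b}$. Uniformly in $\xi$,
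\begin{equation}\label{tensor}
|w_\xi g|\asymp e^{b\,t(g)-a\beta_\xi(o,go)}\ge e^{(b-a)t(g)}.
\end{equation}
So each orbit $w_\xi\G$ is discrete, with trivial stabilizer. Write $\cN_\xi$ for its counting function. Here $\lambda=a+b$, and $p_{w_\xi}(\zeta)\asymp|\zeta-\xi|^{2a}$ by \eqref{poisson}.

Suppose that $\xi$ is fixed by a loxodromic element of $\G$. By Sullivan's shadow lemma, the ball of radius $\e$ about $\xi$ has $\nu_o$-measure $O(\e^\delta)$. Since $2a<a+b$, the skinning size of $w_\xi$ is finite. By Theorem \ref{main}, $\cN_\xi(T)\ll T^{\delta/(a+b)}$.

Suppose that $\xi$ is a parabolic fixed point of rank $k$. Then $\beta_\xi(o,qo)=0$ for $q\in\G_\xi$, and $\#\{q\in\G_\xi:e^{t(q)}\le R\}\asymp R^{k/2}$ for $R\ge1$. By \eqref{tensor}, $\cN_\xi(T)\gg T^{k/(2b)}$ for large $T$.

Points of both kinds are dense in $\Lambda$. Hence for each integer $j$ the sets
\begin{gather*}
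\{\xi\in\Lambda:\#\{\g:\|w_\xi\g\|\le T\}<T^{s_1}\text{ for some }T>j\},\\
\{\xi\in\Lambda:\#\{\g:\|w_\xi\g\|<T\}>T^{s_2}\text{ for some }T>j\}
\end{gather*}
are dense. They are also open, because for fixed $T$ only finitely many $\g$ can contribute, by \eqref{tensor}. By Baire's theorem some $\xi$ lies in all of them. For this $\xi$,
\[
\liminf_{T\to\infty}\frac{\log\cN_\xi(T)}{\log T}\le s_1<s_2\le\limsup_{T\to\infty}\frac{\log\cN_\xi(T)}{\log T},
\]
as required.\qed

\begin{thebibliography}{99}

\bibitem{Ba} M. Babillot, \emph{On the mixing property for hyperbolic systems}, Israel J. Math. 129 (2002).

\bibitem{BF} U. Bader and A. Furman, \emph{Boundaries, rigidity of representations, and Lyapunov exponents}, Proceedings of the ICM, Seoul, 2014.

\bibitem{Bo} B. H. Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. 113 (1993).

\bibitem{DRS} W. Duke, Z. Rudnick and P. Sarnak, \emph{Density of integer points on affine homogeneous varieties}, Duke Math. J. 71 (1993).

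\bibitem{EM} A. Eskin and C. McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. 71 (1993).

\bibitem{EMS} A. Eskin, S. Mozes and N. Shah, \emph{Unipotent flows and counting lattice points on homogeneous varieties}, Ann. of Math. 143 (1996).

\bibitem{KL} M. Kapovich and B. Liu, \emph{Geometric finiteness in negatively pinched Hadamard manifolds}, Ann. Acad. Sci. Fenn. Math. 44 (2019); arXiv:1801.08239.

\bibitem{KKS} D. Kelmer, O. Khalil and P. Sarkar, \emph{Strong spectral gap for geometrically finite hyperbolic manifolds}, arXiv:2603.20552.

\bibitem{KK} D. Kelmer and A. Kontorovich, \emph{Effective equidistribution of shears and applications}, Math. Ann. 370 (2018); arXiv:1506.05534.

\bibitem{LPS} J. Li, W. Pan and P. Sarkar, \emph{Exponential mixing of frame flows for geometrically finite hyperbolic manifolds}, arXiv:2302.03798.

\bibitem{Ma} F. Maucourant, \emph{Homogeneous asymptotic limits of Haar measures of semisimple linear groups and their lattices}, Duke Math. J. 136 (2007).

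\bibitem{MO} A. Mohammadi and H. Oh, \emph{Matrix coefficients, counting and primes for orbits of geometrically finite groups}, J. Eur. Math. Soc. 17 (2015), 837--897.

\bibitem{OS} H. Oh and N. A. Shah, \emph{Equidistribution and counting for orbits of geometrically finite hyperbolic groups}, J. Amer. Math. Soc. 26 (2013), 511--562; arXiv:1001.2096.

\bibitem{OS2} H. Oh and N. A. Shah, \emph{Limits of translates of divergent geodesics and integral points on one-sheeted hyperboloids}, Israel J. Math. 199 (2014).

\bibitem{PP1} J. Parkkonen and F. Paulin, \emph{Counting common perpendicular arcs in negative curvature}, Ergodic Theory Dynam. Systems 37 (2017); arXiv:1305.1332.

\bibitem{PP2} J. Parkkonen and F. Paulin, \emph{Divergent geodesics, ambiguous closed geodesics and the binary additive divisor problem}, arXiv:2409.18251.

\bibitem{Ro} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

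\bibitem{SW} P. Sarkar and D. Winter, \emph{Exponential mixing of frame flows for convex cocompact hyperbolic manifolds}, Compos. Math. 157 (2021).

\bibitem{Su} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979).

\bibitem{Wi} D. Winter, \emph{Mixing of frame flow for rank one locally symmetric spaces and measure classification}, Israel J. Math. 210 (2015); arXiv:1403.2425.

\end{thebibliography}

\end{document}
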